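\documentclass[11pt]{amsart}

\usepackage[mathcal]{eucal}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rch}{\widehat{\mathrm{ch}}}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\mathcal T^{\mathrm b}}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
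\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\Kb}{\overline{\mathcal K}}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\bk}{\mathbf k}
\newcommand{\bp}{\mathbf p}
\newcommand{\bi}{\mathbf i}

\title[The Quantum Teichm\"uller Bundle on Stable Curves]
{The Quantum Teichm\"uller Bundle on the Deligne--Mumford Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a root of unity of odd order $N$, the irreducible representations of the quantum Teichm\"uller space of a punctured surface form a projective bundle over the moduli space. Roger proved a factorization rule for their limits along degenerating families, and asked whether the bundle extends to the Deligne--Mumford compactification. We prove that it does, compatibly with factorization. The extension depends on a choice of logarithms for the eigenvalues of the Dehn twists, which we compute, and no choice is needed on the compactification by $N$--twisted curves. There we determine the whole Chern character in terms of $\kappa$ classes. It follows that the bundle has no flat structure in genus at least $3$, so that it does not come from a modular functor.
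\end{abstract}

\maketitle

Let $S$ be a connected oriented surface of genus $g$, with $s\geq1$ punctures $v_1,\ldots,v_s$ and negative Euler characteristic. Write $\T(S)$ for its Teichm\"uller space, $\Gamma$ for the group of mapping classes fixing each puncture, and $\M_{g,s}$ for the quotient orbifold. L.~Chekhov and V.~Fock \cite{CF} and R.~Kashaev \cite{Ka} quantized $\T(S)$. We use the exponential version $\T^q(S)$ of this quantization \cite{Liu}, and $q$ is always a primitive $N$--th root of unity with $N\geq3$ odd. By work of F.~Bonahon and X.~Liu \cite{BL}, a metric $m\in\T(S)$ and weights $\bp\in(\Z/N)^s$ at the punctures determine an irreducible representation $V$ of $\T^q(S)$, of dimension $N^{3g-3+s}$. As in \cite{BBL}, the spaces $\PP V$ form a $\Gamma$--equivariant bundle $\K^\bp(S)$ over $\T(S)$, that is, an orbifold bundle over $\M_{g,s}$.

J.~Roger \cite{Ro1} asked whether this bundle extends to the Deligne--Mumford compactification $\Mb_{g,s}$. His main theorem concerns a path of metrics pinching a multicurve $\g=\g_1\cup\cdots\cup\g_k$. He constructed a homomorphism from the Chekhov--Fock algebra of $S_\g=S\smallsetminus\g$ to that of $S$. He then showed that, after composition with it, the representations converge to a direct sum of representations of $\T^q(S_\g)$. There is one summand for each $\bi\in(\Z/N)^k$, and its weights, written $(\bp,\bi)$, are $\bp$ at the old punctures and $i_j$ at the two punctures coming from $\g_j$. In \cite{Ro2} he stated the expectation that $\K^\bp(S)$ extends to the augmented Teichm\"uller space $\overline{\T(S)}$ and descends to $\Mb_{g,s}$. He also raised the possibility that this leads to a modular functor.

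We know of no later treatment of these questions. Factorization has been studied by J.~Teschner \cite{Tes} for the infinite dimensional representations, and the algebraic modular functor conjecture, in which $q$ is a variable, was proved by G.~Schrader and A.~Shapiro \cite{SS}. At roots of unity, T.~Ishibashi \cite{Ish} and S.~Garoufalidis and T.~Yu \cite{GY} studied the intertwiners of mapping classes. These works do not concern the topology of $\K^\bp(S)$ or its extension to stable curves.

In this paper we answer Roger's questions. Bundles over Teichm\"uller and moduli spaces are understood to be topological. The first result turns his limit theorem into a statement about bundles, and adds the action of the Dehn twists.

\begin{thm}\label{thmA}
The bundle $\K^\bp(S)$ has a canonical $\Gamma$--equivariant extension $\Kb^\bp(S)$ to $\overline{\T(S)}$. Over the closure of a stratum $\T(S_\g)$, its fibers have the form
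\[\PP\Big(\bigoplus_{\bi\in(\Z/N)^k}V_\bi\Big),\]
and the $\PP V_\bi$ form a subbundle canonically isomorphic to $\Kb^{\bp,\bi}(S_\g)$. The right Dehn twist along $\g_j$ acts on these fibers by multiplying $V_\bi$ by $q^{i_j^2/8}$, the exponent being computed in $\Z/N$.
\end{thm}

The twists thus act with order exactly $N$, and $\Kb^\bp(S)$ does not descend to $\Mb_{g,s}$. It must first be modified along the boundary. Let $\Mb^{(r)}_{g,s}$ be the compactification by $r$--twisted curves, in which each node contributes an extra isotropy group $\Z/r$ (see Section~\ref{twisted}).

\begin{thm}\label{thmB}
Let $r\geq1$, and let $h=(h_i)_{i\in\Z/N}$ be real numbers such that $e^{2\pi\sqrt{-1}\,rh_i}=q^{ri^2/8}$. These data determine, for all $S$ and $\bp$, an extension $\K^\bp_{r,h}(S)$ of $\K^\bp(S)$ to an orbifold bundle over $\Mb^{(r)}_{g,s}$. Along the closed boundary stratum of a multicurve $\g$, its fibers have the form $\PP(\bigoplus_\bi V_\bi)$, and the $\PP V_\bi$ form the pull-back of $\K^{\bp,\bi}_{r,h}(S_\g)$.
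\end{thm}

The case $r=1$ is an extension to the Deligne--Mumford compactification. The case $r=N$, $h=0$ involves no choice, and we call it the \emph{canonical extension}. The two cases are modeled on constructions for the flat bundles of a modular functor, found in \cite{ABO} and \cite{DM} respectively.

A projective bundle $\PP V$ with $V$ of rank $n$ has a \emph{reduced Chern character} $\rch=\frac1n\ch(V)e^{-c_1(V)/n}$. It makes sense even if $V$ exists only locally, and it determines all the rational characteristic classes. Our main theorem computes it. Below, the $B_{2k}$ are the Bernoulli numbers and the $\kappa$ classes are those of \cite{AC}.

\begin{thm}\label{thmC}
For all $S$ and all weights $\bp$, the canonical extension satisfies
\[\rch\big(\K^\bp_{N,0}(S)\big)=\exp\Big(\sum_{k\geq1}\frac{B_{2k}}{2k\,(2k)!}\big(1-N^{-2k}\big)\,\kappa_{2k}\Big)\]
in $H^*(\Mb_{g,s};\Q)$.
\end{thm}

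\begin{cor}\label{corD}
If $g\geq3$, the bundle $\K^\bp(S)$ over $\M_{g,s}$ has no flat structure, even after passing to a finite cover. In other words, it is not associated to a projective representation of $\Gamma$ or of a subgroup of finite index. In any genus, $\K^\bp_{N,0}(S)$ has no flat structure if $3g-3+s\geq2$.
\end{cor}

So these bundles factorize like those of a modular functor, but are not the bundles of any modular functor. We do not decide whether $\K^\bp(S)$ is flat on the open moduli space for $g\leq2$ and, like \cite{Ro1}, we do not treat even $N$.

The proof of Theorem~\ref{thmC} has the same outline as the computation for the Verlinde bundles in \cite{MOPPZ}: factorization and an argument of C.~Teleman \cite{Tel} reduce the problem to smooth curves. However, that computation relies on a semisimple fusion algebra and on a projectively flat connection, and we have neither. In place of the first, we prove directly that $\rch$ does not depend on the weights. In place of the second, we reduce modulo a prime dividing $N$, where the Chekhov--Fock algebra becomes a direct image under Frobenius.

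\section{Geometric background}

We put $d=3g-3+s$. A \emph{curve} is a simple closed curve which is neither trivial nor peripheral, and $\tau_\beta$ is the right Dehn twist along a curve $\beta$. Mapping classes act on metrics by push-forward. For a disconnected surface, spaces are products over the components and algebras are tensor products.

\subsection{The augmented Teichm\"uller space}

We refer to \cite{Ab}, \cite{Harv} and \cite[Chapter XV]{ACG} for the following facts. The space $\overline{\T(S)}$ is the union of the strata $\T(S_\g)$, over all multicurves $\g$ including the empty one. It is metrizable, $\T(S)$ is dense in it, and the closure of $\T(S_\g)$ is the connected space $\overline{\T(S_\g)}$.

Harvey's bordification $\Tb(S)$ is a manifold with corners with an equivariant continuous map $\varpi\colon\Tb(S)\to\overline{\T(S)}$. Over a neighborhood of a point of $\T(S_\g)$, it is described by the Fenchel--Nielsen coordinates of a pants decomposition containing $\g$. The length $\ell_j$ of $\g_j$ is allowed to vanish, and its twist parameter $\vartheta_j\in\R$ is normalized so that $\tau_{\g_j}$ acts by $\vartheta_j\mapsto\vartheta_j+1$. The map $\varpi$ forgets $\vartheta_j$ where $\ell_j=0$. Translation of $\vartheta_j$ defines a flow $f^t_{\g_j}$ on the face $\{\ell_j=0\}$, which does not depend on the pants decomposition.

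\subsection{Twisted compactifications}\label{twisted}

Fix $r\geq1$ and let $\Delta^r_\g$ be the group generated by the $\tau_{\g_j}^r$. It is a normal subgroup of finite index of the stabilizer $\Gamma_m$ of any $m\in\T(S_\g)$. Such a point has arbitrarily small $\Gamma_m$--invariant neighborhoods $O$ which are disjoint from their other translates. The quotient $O/\Delta^r_\g$ is a manifold, on which each pair $(\ell_j,\vartheta_j)$ gives a coordinate $\ell_je^{2\pi\sqrt{-1}\vartheta_j/r}$. In particular, the map
\begin{equation}\label{polar}
\varpi^{-1}(O)/\Delta^r_\g\longrightarrow O/\Delta^r_\g
\end{equation}
is a proper surjection.

The manifolds $O/\Delta^r_\g$, with the actions of the finite groups $\Gamma_m/\Delta^r_\g$, are the charts of an orbifold $\Mb^{(r)}_{g,s}$; see \cite{Chi,DM}. For $r=1$ it is $\Mb_{g,s}$. Its underlying space, and hence its rational cohomology, does not depend on $r$.

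Let $\Gamma_\g\subset\Gamma$ consist of the classes preserving each component of $\g$ and each of its sides. Intersecting the charts with $\overline{\T(S_\g)}$ and replacing $\Gamma$ by $\Gamma_\g$, we get an orbifold $D_\g$, the \emph{closed boundary stratum} of $\g$. It maps to the twisted compactifications for both $S$ and $S_\g$. On underlying spaces, the second map is a homeomorphism and the first is the usual gluing map $\xi_\g$.

\subsection{Shear coordinates and diagonal exchanges}

We regard an ideal triangulation $\la$ as a set of edges. Let $a(e_1,e_2)$ be the number of spikes of its triangles having $e_1$ on the left and $e_2$ on the right, as one faces the puncture. The formula $\s(e_1,e_2)=a(e_1,e_2)-a(e_2,e_1)$ defines an antisymmetric form on $\Z^\la$, with entries in $\{0,\pm1,\pm2\}$.

Let $x_e\colon\T(S)\to\R_{>0}$ be the exponential shear parameter of $e\in\la$. It equals $x$ when a lift of $e$ joins $0$ to $\infty$ and the adjacent triangles have third vertices $-1$ and $x$. For $\bk\in\Z^\la$ put $x_\bk=\prod_ex_e^{k_e}$. Let $[\beta]\in\Z^\la$ be the vector of intersection numbers of a simple closed curve $\beta$, and let $\alpha_j$ be a loop around $v_j$. The $[\alpha_j]$ span the kernel of $\s$ over $\Q$, and the shear parameters identify $\T(S)$ with the subset of $\R_{>0}^\la$ where all the $x_{[\alpha_j]}$ equal $1$ \cite{BL,Liu}.

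Suppose that $\la'$ is obtained by exchanging the diagonal $e$ of a square $Q$ of $\la$ for the other diagonal $e'$. Two opposite sides of $Q$ lie to the right of $e$ as one faces an end of $e$. We call them the \emph{right sides}, and the other two the \emph{left sides}. Let $w(b)\in\{0,1,2\}$ be the number of right sides which are equal to the edge $b$. Define isometries $\mu_0,\mu_\infty\colon\Z^{\la'}\to\Z^\la$ by
\[\mu_0(e')=-e,\qquad\mu_0(b)=b+w(b)e\quad(b\neq e'),\]
\[\mu_\infty(\bk')=\mu_0(\bk')+\s(\mu_0(\bk'),e)\,e.\]
A multicurve in minimal position with $\la$ crosses $Q$ \emph{horizontally} if one of its segments in $Q$ joins the right sides, and \emph{vertically} if one joins the left sides.

\subsection{Induced triangulations}

The segments into which a multicurve $\g$ cuts the edges of $\la$ form, up to isotopy in $S_\g$, an ideal triangulation $\la_\g$ of $S_\g$ \cite[Lemma 4]{Ro1}. We write $y_\bk$ for its shear monomials. Let $\theta\colon\Z^{\la_\g}\to\Z^\la$ send an edge of $\la_\g$ to the sum, over the segments in that isotopy class, of the edges of $\la$ containing them.

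\begin{prop}[Roger]\label{roger}
Let $\la'$ be as above, and let $\theta'$ be the corresponding map.
\begin{enumerate}
\item The map $\theta$ preserves $\s$, and $\theta[\beta]=[\beta]$ for every curve or peripheral loop $\beta$ of $S_\g$.
\item If $m\in\T(S)$ tends to $m_\g\in\T(S_\g)$, then $x_{\theta\bk}(m)$ tends to $y_\bk(m_\g)$.
\item If $\g$ crosses $Q$ horizontally, then $\la'_\g=\la_\g$ and $\mu_0\theta'=\theta$. If $\g$ crosses $Q$ vertically, then $\la'_\g=\la_\g$ and $\mu_\infty\theta'=\theta$.
\item Otherwise $\la'_\g$ is obtained from $\la_\g$ by exchanging an edge $f$ with $\theta(f)=e$, and $\mu_0\theta'=\theta\mu_0$.
\end{enumerate}
\end{prop}

\begin{proof}
In \cite{Ro1}, (1) is Proposition 9 and Remark 13, and (2) is Proposition~6. Statements (3) and (4) are Proposition 22, read on the exponents of the monomials. The homomorphisms denoted there by $\Psi^q_{\la\la',h}$ and $\Psi^q_{\la\la',v}$ are those induced by $\mu_0$ and $\mu_\infty$.
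\end{proof}

\begin{lem}\label{shear}
The shear parameter $x_e$ of the diagonal of a square $Q$ extends to a continuous function $\overline{\T(S)}\to[0,\infty]$. On $\overline{\T(S_\g)}$, it equals $0$ if $\g$ crosses $Q$ horizontally, $\infty$ if $\g$ crosses $Q$ vertically, and the extension of $y_f$ otherwise.
\end{lem}

\begin{proof}
The right sides of a lift of $Q$ are the geodesics $(-1,0)$ and $(x_e,\infty)$, so their distance $\delta$ satisfies $\sinh^2(\delta/2)=x_e$. If $\g$ crosses $Q$ horizontally, $\delta$ is at most twice the length of $\g$. Hence $x_e$ tends to $0$ at each point of $\T(S_\g)$. For the left sides the same argument applies to $1/x_e$. In the last case, $x_e$ tends to $y_f$ by Proposition~\ref{roger}. Thus $x_e$ has a limit at every point of $\overline{\T(S)}$, and these limits form a continuous function. The description passes to closed strata by density.
\end{proof}

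\section{Pinching along curves: extension of the bundle}

\subsection{The Chekhov--Fock algebra}

The algebra $\T^q_\la(S)$ has a basis of Weyl ordered monomials $X_\bk$, $\bk\in\Z^\la$, with
\begin{equation}\label{weyl}
X_\bk X_{\mathbf l}=q^{\s(\bk,\mathbf l)}X_{\bk+\mathbf l}.
\end{equation}
The fraction algebras are related by isomorphisms $\Phi^q_{\la\la'}$, defined for any non-zero value of the parameter, which satisfy $\Phi^q_{\la\la''}=\Phi^q_{\la\la'}\Phi^q_{\la'\la''}$ \cite{CF,Liu}. For a diagonal exchange, the formulas of \cite{Liu} can be written for all monomials at once:
\begin{equation}\label{flip}
\Phi^q_{\la\la'}(X'_{\bk'})=F_c(X_e)\,X_\bk,\qquad\bk=\mu_0(\bk'),\quad c=\s(\bk,e).
\end{equation}
Here, for $c\geq0$,
\[F_c(X)=\prod_{j=1}^c(1+q^{2j-1}X),\qquad F_{-c}(X)=\prod_{j=1}^c(1+q^{1-2j}X)^{-1}.\]
Since $N$ is odd, $F_{Nc}(X)=(1+X^N)^c$. The central elements $X_{N\bk}$ therefore transform like the shear monomials, for which $x'_{\bk'}=(1+x_e)^cx_\bk$.

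For $m\in\T(S)$, let $\A_m$ be the quotient of $\T^q_\la(S)$ by the relations $X_{N\bk}=x_\bk(m)$. Each $1+q^jX_e$ divides $1+X_e^N$, so it is invertible in $\A_m$. Hence \eqref{flip} identifies the quotients coming from different triangulations, and we get a bundle of algebras $\A(S)$ over $\T(S)$. The sections
\[U_\bk=x_\bk^{-1/N}X_\bk\]
depend only on $\bk$ modulo $N$. They trivialize $\A(S)$, with fiber the algebra $\B_\la$ having basis $(U_\bk)_{\bk\in(\Z/N)^\la}$ and product \eqref{weyl}. A mapping class $\varphi$ acts on $\A(S)$ by sending the section $U_\bk$ for $\la$ to the section $U_{\varphi\bk}$ for $\varphi(\la)$.

The classification of \cite{BL} says that $\B_\la=\bigoplus_\bp\B^\bp_\la$, where $\B^\bp_\la$ is a matrix algebra of size $N^d$ on which the central element $U_{[\alpha_j]}$ equals $q^{p_j}$. The coordinate changes respect this decomposition, so that $\A(S)=\bigoplus_\bp\A^\bp(S)$. Bundles of matrix algebras $\End(V)$ and projective bundles $\PP V$ are equivalent, both being associated to principal $\PGL(V)$--bundles. Under this equivalence $\A^\bp(S)$ is $\K^\bp(S)$. We work with the algebras from now on.

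\subsection{Extension to the augmented Teichm\"uller space}

\begin{prop}\label{extend}
The bundle $\A(S)$ has a unique extension $\Ab(S)=\bigoplus_\bp\Ab^\bp(S)$ to $\overline{\T(S)}$ in which, for every $\la$, the trivialization by the $U_\bk$ extends. The action of the mapping classes extends to $\Ab(S)$.
\end{prop}

\begin{proof}
By \eqref{flip}, the transition function of a diagonal exchange is $C(x_e)$, where the isomorphism $C(x)\colon\B_{\la'}\to\B_\la$ is given by
\begin{equation}\label{trans}
C(x)(U'_{\bk'})=(1+x)^{-c/N}F_c(x^{1/N}U_e)\,U_\bk.
\end{equation}
As $x\to0$ the right hand side tends to $U_\bk$. As $x\to\infty$ it tends to $q^{c^2}U_e^cU_\bk=U_{\bk+ce}$. So $C$ extends continuously to $[0,\infty]$, and $C(0)$ and $C(\infty)$ are the isomorphisms induced by $\mu_0$ and $\mu_\infty$. By Lemma~\ref{shear}, the transition function extends to $\overline{\T(S)}$.

Any two triangulations are related by finitely many exchanges, so all the transition functions extend. They satisfy the cocycle relation by density. Finally, $\varphi$ acts by a constant isomorphism from the trivialization of $\la$ to that of $\varphi(\la)$.
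\end{proof}

\subsection{Factorization over a closed stratum}

Given $\la$ and a curve $\beta$, let $\Pi_{\beta,i}\in\B_\la$ be the spectral idempotent of $U_{[\beta]}$ for the eigenvalue $q^i$. For disjoint curves these idempotents commute, by Proposition~\ref{roger}(1). For a multicurve $\g$, put $\Pi_\bi=\prod_j\Pi_{\g_j,i_j}$.

\begin{prop}\label{factor}
Over $\overline{\T(S_\g)}$, the homomorphism $\B_{\la_\g}\to\B_\la$ sending $U_\bk$ to $U_{\theta\bk}$ defines a morphism $\Theta_\g\colon\Ab(S_\g)\to\Ab(S)$ which does not depend on $\la$ and is $\Gamma_\g$--equivariant. The idempotents $\Pi_{\g_j,i}$ do not depend on $\la$ there, and $\Theta_\g$ restricts to isomorphisms
\[\Ab^{\bp,\bi}(S_\g)\cong\Pi_\bi\,\Ab^\bp(S)\,\Pi_\bi.\]
\end{prop}

\begin{proof}
Consider a diagonal exchange. If $\g$ crosses $Q$ horizontally or vertically, the transition function of $\Ab(S)$ on $\overline{\T(S_\g)}$ is $C(0)$ or $C(\infty)$, and the two morphisms agree by Proposition~\ref{roger}(3). Otherwise $x_e=y_f$, and they agree by \eqref{trans} and Proposition~\ref{roger}(4). So $\Theta_\g$ does not depend on $\la$, and equivariance follows by comparing $\la$ with $\varphi(\la)$.

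By Proposition~\ref{roger}(1), $U_{[\g_j]}$ is the image under $\Theta_\g$ of the central element of either new puncture coming from $\g_j$. Hence it does not depend on $\la$ either.

Now write $\B^\bp_\la=\End(V)$. The representation of $\T^q_\la(S)$ at a metric $m$ is $X_\bk\mapsto x_\bk(m)^{1/N}U_\bk$. The limit representation of $\T^q_{\la_\g}(S_\g)$ considered by Roger therefore sends the monomial of exponent $\bk$ to $y_\bk^{1/N}U_{\theta\bk}$. By \cite[Theorem 17]{Ro1}, it is the direct sum of the irreducible representations of weights $(\bp,\bi)$, each taken once. These summands are the spaces $V_\bi=\Pi_\bi V$, which gives the last assertion.
\end{proof}

For a single curve $\g$, we will also need the off-diagonal blocks
\[\h_{ij}=\Pi_{\g,j}\,\Ab^\bp(S)\,\Pi_{\g,i}.\]
This is a vector bundle over $\overline{\T(S_\g)}$ with fiber $\Hom(V_i,V_j)$, and each triangulation of $S$ trivializes it.

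\begin{lem}\label{det}
The transition functions between these trivializations of $\h_{ij}$ have constant determinant. Consequently $\det\h_{ij}$ has a nowhere vanishing section $\omega$ such that $\varphi\omega=\epsilon(\varphi)\omega$ for all $\varphi\in\Gamma_\g$, where $\epsilon\colon\Gamma_\g\to\C^*$ is a character.
\end{lem}

\begin{proof}
It suffices to treat a diagonal exchange for which $x_e$ is not constant on $\T(S_\g)$. We are then in case (4) of Proposition~\ref{roger}, and $x_e=y_f$. The edge $f$ is not in the kernel of $\s$, since otherwise $y_f$ would be identically $1$. So there is an edge $b$ of $\la_\g$ with $\s(f,b)\in\{\pm1,\pm2\}$.

Both $U_e=U_{\theta f}$ and $U_{\theta b}$ preserve each $V_i$. As $N$ is odd, the second permutes the eigenspaces of the first transitively. Hence every $N$--th root of unity is an eigenvalue of $U_e$ on $V_i$, with the same multiplicity $N^{d-2}$.

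We now split $C(x)$ into a monomial map and a conjugation, as in \cite{FG}. For $0\leq x<\infty$ there is a function $\Xi_x$ from the $N$--th roots of unity to $\C^*$, a cyclic quantum dilogarithm \cite{FK}, such that
\[\Xi_x(u)/\Xi_x(q^2u)=(1+x)^{-1/N}(1+qx^{1/N}u).\]
Indeed, the product of the right hand sides over all $u$ is $1$. Since $U_\bk U_e=q^{2c}U_eU_\bk$, formula \eqref{trans} gives $C(x)=\Ad(\Xi_x(U_e))\circ C(0)$. By the previous paragraph, $\Xi_x(U_e)$ has the same determinant on $V_i$ and on $V_j$. So conjugation by it has determinant $1$ on $\Hom(V_i,V_j)$. This proves the first assertion on $\T(S_\g)$, and on its closure by continuity.

For $\omega$, take a section which is constant in one of the trivializations.
\end{proof}

\section{Behavior under Dehn twists: descent to the moduli space}

\subsection{The action of a Dehn twist}

\begin{prop}\label{twist}
For every curve $\g$, the twist $\tau_\g$ acts on the fibers of $\Ab(S)$ over $\overline{\T(S_\g)}$ as conjugation by $\sum_iq^{i^2/8}\,\Pi_{\g,i}$.
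\end{prop}

\begin{proof}
Suppose first that every component of $S_\g$ contains a puncture of $S$. Dragging $\g$ to a puncture on each side, we obtain a triangulation $\la$ in which two triangles form an annulus with core $\g$. Let $e_1,e_2$ be the edges inside the annulus, numbered so that $\s(e_1,e_2)=2$. Then $[\g]=e_1+e_2$, and $\s([\g],b)=0$ for every other edge $b$.

Both right sides of the square around $e_1$ are $e_2$, and $\g$ crosses this square horizontally. Exchanging $e_1$ for $e_1'$ produces the triangulation $\tau_\g^{-1}(\la)$, with $\tau_\g^{-1}(e_1)=e_2$ and $\tau_\g^{-1}(e_2)=e_1'$. On $\overline{\T(S_\g)}$ the transition function is $C(0)$. So $\tau_\g^{-1}$ acts on the exponents of the $U_\bk$ by
\[e_1\mapsto\mu_0(e_2)=e_1+[\g],\qquad e_2\mapsto\mu_0(e_1')=e_2-[\g],\]
and fixes the other edges. Writing $\s([\g],\bk)=2c$, we conclude that
\[\tau_\g(U_\bk)=U_{\bk+c[\g]}=q^{2c^2}\,U_\bk\,U_{[\g]}^c.\]
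Now $U_\bk$ maps $V_i$ to $V_{i+4c}$, and $2c^2+ci=\big((i+4c)^2-i^2\big)/8$. This proves the proposition in this case.

In the remaining case, $\g$ bounds a subsurface without punctures. The twist acts trivially on $\Ab(S_\g)$, and hence on the diagonal blocks $\End(V_i)$, by Proposition~\ref{factor}. On the fiber of $\Ab^\bp(S)$ at $m$, it is therefore conjugation by an element $\sum_ic_i(m)\Pi_{\g,i}$ with $c_0(m)=1$. The number $c_i(m)$ is the scalar by which it acts on $\h_{0i}$. It is continuous in $m$, and a power of it is constant by Lemma~\ref{det}. So it is constant.

Choose a non-separating curve $\beta$ in the subsurface, and take $m\in\T(S_{\g\cup\beta})$. At this point, $\Theta_\beta$ embeds $\Ab^{\bp,0}(S_\beta)$ in $\Ab^\bp(S)$, commutes with $\tau_\g$, and sends $U_{[\g]}$ to $U_{[\g]}$. So $c_i(m)$ can be computed on the surface $S_\beta$. There $\g$ has punctures on both sides, and the first case gives $c_i(m)=q^{i^2/8}$.
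\end{proof}

Propositions~\ref{extend}, \ref{factor} and \ref{twist} together prove Theorem~\ref{thmA}.

\subsection{Extension to the compactified moduli space}

The groups $\Delta^r_\g$ are infinite, so that even a trivial action on the fibers over $\T(S_\g)$ would not by itself give a locally trivial quotient. For this reason we go through $\Tb(S)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
For a curve $\beta$ put $G_\beta^t=\sum_ie^{2\pi\sqrt{-1}\,th_i}\Pi_{\beta,i}$. On the face of $\beta$ in $\Tb(S)$, lift the flow $f^t_\beta$ to the bundle $\varpi^*\Ab^\bp(S)$ by
\[\widetilde f^t_\beta(z,a)=\big(f^t_\beta(z),\,G^t_\beta\,a\,G_\beta^{-t}\big).\]
The mapping classes permute these flows. By Proposition~\ref{twist} and the hypothesis on $h$, we have $\widetilde f^r_\beta=\tau^r_\beta$ on this face.

Let $O/\Delta^r_\g$ be a chart centered at $m\in\T(S_\g)$. Call a continuous section of $\varpi^*\Ab^\bp(S)$ over $\varpi^{-1}(O)$ \emph{admissible} if it is invariant under $\Delta^r_\g$ and, on the face of each $\g_j$, under the flow $\widetilde f^t_{\g_j}$. We claim that, for $O$ small enough, there is a frame of admissible sections.

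Fix $\la$ and use it to define the $\Pi_{\g_j,i}$, and hence the $G^t_{\g_j}$, over all of $O$. For $a\in\B^\bp_\la$, the section
\[a^h=\Ad\big(G_{\g_1}^{\vartheta_1}\cdots G_{\g_k}^{\vartheta_k}\big)(a)\]
is invariant under the flows. Choose a continuous function $\chi\colon\R\to[0,1]$ with compact support such that $\sum_{n\in\Z}\chi(\vartheta-rn)=1$, and form the locally finite sum
\[\widetilde a=\sum_{\tau\in\Delta^r_\g}\tau\big(\chi(\vartheta_1)\cdots\chi(\vartheta_k)\,a^h\big).\]
It is invariant under $\Delta^r_\g$. On the face of $\g_j$, the section $a^h$ is fixed by $\tau^r_{\g_j}$, so summing first over the powers of $\tau^r_{\g_j}$ just removes the factor $\chi(\vartheta_j)$. What is left is invariant under $\widetilde f^t_{\g_j}$, and this flow commutes with the other twists. Thus $\widetilde a$ is admissible. The same argument shows that $\widetilde a=a^h$ on $\varpi^{-1}(m)$. A basis of $\B^\bp_\la$ therefore gives admissible sections which form a frame on $\varpi^{-1}(m)$. Since \eqref{polar} is proper, they form a frame on $\varpi^{-1}(O)$ after shrinking $O$. This proves the claim.

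The coefficients of an admissible section in this frame are continuous, invariant under $\Delta^r_\g$, and constant on the fibers of $\varpi$. As \eqref{polar} is a quotient map, they are continuous functions on $O/\Delta^r_\g$. So the admissible sections are the sections of a vector bundle on the chart. Products of admissible sections are admissible. This bundle thus has a continuous product, and it is locally trivial as a bundle of algebras because its fibers are matrix algebras. Admissibility is preserved by mapping classes and by restriction to smaller charts. We obtain an orbifold bundle $\A^\bp_{r,h}(S)$ extending $\A^\bp(S)$, and we let $\K^\bp_{r,h}(S)$ be the corresponding projective bundle.

It remains to check factorization along $D_\g$. Over $\overline{\T(S_\g)}$, the idempotents $\Pi_\bi$ are fixed by the twists and flows of all curves not crossing $\g$, so they descend to $D_\g$. The twists and flows of the $\g_j$ act trivially on the image of $\Theta_\g$. For a curve $\beta$ of $S_\g$, the morphism $\Theta_\g$ commutes with $\tau_\beta$ and sends $G^t_\beta$ to $G^t_\beta$. Hence it takes admissible frames for $S_\g$ to admissible frames of the diagonal blocks, and the isomorphisms of Proposition~\ref{factor} descend.
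\end{proof}

\section{Application to characteristic classes}

From now on $r=N$ and $h=0$, and cohomology has rational coefficients unless stated otherwise. The class $\rch$ is the characteristic class of $\PGL_n(\C)$ defined by the invariant function $\frac1n\mathrm{tr}\exp$ on traceless matrices. Identities between such classes can be checked on a maximal torus, so we may compute as if $V$ were a vector bundle. In particular, $\rch$ is multiplicative under tensor products.

\subsection{Independence of the weights}

\begin{prop}\label{weights}
The class $\rch(\A^\bp_{N,0}(S))$ does not depend on $\bp$.
\end{prop}

\begin{proof}
We show that it does not depend on $p_1$; the other punctures are treated in the same way. The idea is that the weight can be changed locally by commuting automorphisms of finite order.

\emph{Step 1: automorphisms attached to arcs.} Let $a$ be an essential simple arc with both ends at $v_1$. For a triangulation containing $a$, set $\varsigma_a(U_\bk)=q^{k_a}U_\bk$. By \eqref{trans}, this commutes with the exchange of any edge other than $a$, and such exchanges connect all the triangulations containing $a$ \cite{Hat}. So $\varsigma_a$ is a well defined automorphism of $\Ab(S)$ of order $N$, and $\varphi\varsigma_a\varphi^{-1}=\varsigma_{\varphi(a)}$ for $\varphi\in\Gamma$. It multiplies $U_{[\alpha_1]}$ by $q^2$ and fixes the other $U_{[\alpha_j]}$. Hence it permutes cyclically the $N$ summands with given $p_2,\ldots,p_s$. Disjoint arcs lie in a common triangulation, so their automorphisms commute.

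\emph{Step 2: short arcs.} For $m\in\overline{\T(S)}$, consider the geodesics from $v_1$ to itself, in the component of the pinched surface containing $v_1$. Lift the horocycle of length $1$ around $v_1$ to the universal cover. Let $L_m(a)$ be the distance between the two horocycles at the ends of a lift of such a geodesic $a$, and let $L(m)$ be the least of these numbers. Call $a$ \emph{short} at $m$ if $L_m(a)<L(m)+\log2$.

If lifts of $a$ and $b$ cross, Ptolemy's relation \cite{Pe} for the ideal quadrilateral which they span gives
\[e^{(L_m(a)+L_m(b))/2}\geq2e^{L(m)}.\]
So the geodesics which are short at $m$ are simple and pairwise disjoint. When $m'$ tends to $m$ in $\overline{\T(S)}$, the metrics converge uniformly within any bounded distance of the horocycle. Hence $L(m')\to L(m)$ and $L_{m'}(a)\to L_m(a)$, and an arc which is short at $m$ stays short nearby. If $m\in\T(S_\g)$, such an arc $a$ is disjoint from $\g$. Then $\varsigma_a$ commutes with $\Delta^N_\g$ and acts on $\bigoplus_\bp\A^\bp_{N,0}(S)$ over a chart centered at $m$.

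\emph{Step 3.} Rational cohomology classes are detected by maps from finite simplicial complexes $Y$ to the classifying space of the orbifold. Fix such a map, and let $\mathcal E$ be the pull-back to $Y$ of the sum of the $N$ bundles $\A^\bp_{N,0}(S)$ with given $p_2,\ldots,p_s$. After subdivision, $Y$ is a union of subcomplexes $Y_1,\ldots,Y_l$, each of which lifts to a chart on which some arc is short throughout. This gives automorphisms $\varsigma_j$ of $\mathcal E|_{Y_j}$. They commute wherever two of them are defined, because the changes of charts come from mapping classes, which preserve shortness.

Let $E\to B$ be a universal $\Z/N$--covering of CW complexes, with base vertices. For $J\subset\{1,\ldots,l\}$ put $Y_J=\bigcap_{j\in J}Y_j$, and let
\[\widetilde Y=\bigcup_JY_J\times B^J\subset Y\times B^l.\]
The bundles $(\mathcal E|_{Y_J}\times E^J)/(\Z/N)^J$ agree on overlaps, and form a bundle of semisimple algebras on $\widetilde Y$. Its simple summands define an $N$--fold covering $Y'\to\widetilde Y$ and a bundle of matrix algebras $\mathcal E'$ on $Y'$.

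Consider an open simplex of $Y$, and let $J\neq\varnothing$ list the $Y_j$ containing it. Its preimage in $Y'$ is its product with a classifying space for the kernel of the sum map $(\Z/N)^J\to\Z/N$. That space is connected and rationally acyclic. Filtering by the skeleta of $Y$, we see that $Y'\to Y$ is an isomorphism on rational cohomology. All its sections therefore induce the same map on cohomology. The $N$ lifts of $Y\times\{*\}\subset\widetilde Y$ are sections, and they pull $\mathcal E'$ back to the $N$ summands of $\mathcal E$. So these summands have the same class $\rch$.
\end{proof}

We write $\rch_S\in H^*(\Mb_{g,s})$ for this common class. Our constructions are natural under all orientation preserving diffeomorphisms, so $\rch_S$ is invariant under permutations of the punctures.

\subsection{Factorization of the Chern character}

\begin{prop}\label{mult}
For every curve $\g$, we have $\xi_\g^*\rch_S=\rch_{S_\g}$. If $S_\g$ is disconnected, this is the product of the classes of its components.
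\end{prop}

\begin{proof}
We compute on $D_\g$, where $V=\bigoplus_iV_i$ and each $V_i$ has rank $n'=N^{d-1}$. The definition of $\rch$ gives
\[\rch(\PP V)=\frac1N\sum_ie^{\delta_i}\,\rch(\PP V_i),\qquad\delta_i=\frac1{Nn'^2}\sum_jc_1\big(\Hom(V_j,V_i)\big).\]
By Theorem~\ref{thmB} and Proposition~\ref{weights}, $\rch(\PP V_i)=\rch_{S_\g}$ for every $i$. It remains to see that $\delta_i=0$.

Let $\omega$ and $\epsilon$ be as in Lemma~\ref{det}. If $\beta$ is a curve not crossing $\g$, then $\tau_\beta^N$ acts trivially on the fibers over $\T(S_{\g\cup\beta})$ by Proposition~\ref{twist}. Hence $\epsilon(\tau_\beta^N)=1$. So $\omega$ descends to a frame of the determinant line on every chart of $D_\g$, and the changes of charts multiply it by constants. This line bundle is thus flat, and its rational first Chern class vanishes.
\end{proof}

\section{Reduction modulo a prime: once-punctured surfaces}

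In this section $s=1$, and we compute $\rch_S$ on the open moduli space.

\begin{prop}\label{open}
Let $t_1,\ldots,t_d$ be the Chern roots of the holomorphic cotangent bundle of $\M_{g,1}$. On $\M_{g,1}$,
\[\rch_S=\prod_{j=1}^d\frac{\sinh(t_j/2)}{N\sinh(t_j/2N)}=\exp\Big(\sum_{k\geq1}\frac{B_{2k}}{2k\,(2k)!}\big(1-N^{-2k}\big)\kappa_{2k}\Big).\]
\end{prop}

\subsection{A model over the integers}

Let $\mathbf u=(1,\ldots,1)\in\Z^\la$, so that $[\alpha_1]=2\mathbf u$. This vector lies in the kernel of $\s$ and is preserved by $\mu_0$. Put $\Lambda_\la=\Z^\la/\Z\mathbf u$, a lattice of rank $2d$, and $T_\la=\mathrm{Spec}\,\Z[\Lambda_\la]$. Then $\T(S)$ is the set of positive real points of the torus $T_\la$.

A \emph{cellulation} is a subset $\nu$ of some triangulation $\la$ which cuts $S$ into polygons $P$. Let $|P|$ be the number of sides of $P$. Discarding one edge of $\nu$ from $\la$ leaves a basis of $\Lambda_\la$, so that
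\[T_\la\cong\Gm^{|\nu|-1}\times\prod_P\Gm^{|P|-3},\]
where the factor of $P$ corresponds to its diagonals. The cross-ratios attached to these diagonals embed the scheme $\M_{0,|P|}$ as an open subscheme of this factor. Indeed, invertible cross-ratios determine $|P|$ points of $\PP^1$ up to $\PGL_2$, one triangle at a time, and $\M_{0,|P|}$ is the locus where they are all distinct. Let
\[Z_\nu=\Gm^{|\nu|-1}\times\prod_P\M_{0,|P|}\subset T_\la.\]

Suppose that we exchange a diagonal $e$ of a polygon $P$. Both $x_e$ and $1+x_e$ are units on $\M_{0,|P|}$. The coordinate change $x'_{\bk'}=(1+x_e)^cx_\bk$ takes the old cross-ratios to the new ones, and multiplies the other coordinates by units of $\M_{0,|P|}$. Hence $Z_\nu$ does not depend on the triangulation $\la\supset\nu$. For $\nu\subset\nu'$, it is an open subscheme of $Z_{\nu'}$.

Let $\mathcal D$ be the category with one cellulation from each $\Gamma$--orbit as objects, and with the $\varphi\in\Gamma$ such that $\varphi(\nu)\subset\nu'$ as morphisms $\nu\to\nu'$. It is a finite category, and $\nu\mapsto Z_\nu$ is a functor on it. Its homotopy colimit is the simplicial scheme $Z_\bullet$ with
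\[Z_a=\bigsqcup_{\nu_0\to\cdots\to\nu_a}Z_{\nu_0}.\]
Replacing each $Z_\nu$ by its subset $\T(S)$ of positive real points, we get a simplicial space $\T_\bullet\subset Z_\bullet(\R)$. The poset of cellulations is contractible \cite{Ha2,Pe}. So the realization of $\T_\bullet$ is equivalent to $E\Gamma\times_\Gamma\T(S)$, and its rational cohomology is that of $\M_{g,1}$.

Let $\zeta$ be a power of $q$, of order $M$. Consider the $\Z[q]$--algebra with basis $(X_\bk)_{\bk\in\Lambda_\la}$ and product \eqref{weyl}, with $\zeta$ in place of $q$. Through $x_\bk\mapsto X_{M\bk}$, it is a free module of rank $M^{2d}$ over the functions on $T_\la$. The coordinate changes \eqref{flip} for $\zeta$ have coefficients in $\Z[q]$, and their denominators divide powers of $1+x_e$. They satisfy the cocycle relation because they do over $\C$. So these algebras form a vector bundle $\QQ_\zeta$ on $Z_\bullet$ over $\Z[q]$, and $\QQ_1$ is the trivial line bundle.

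The restriction of $\QQ_q$ to $\T_\bullet$ is $\A^0(S)$, since $U_{[\alpha_1]}=1$ is equivalent to $U_{\mathbf u}=1$. The cotangent bundles of the $Z_\nu$ also form a vector bundle $\Omega$ on $Z_\bullet$. Its restriction to $\T_\bullet$ is the complexified real cotangent bundle, whose Chern roots are the $\pm t_j$.

\subsection{\'Etale cohomology of the model}

Vector bundles on a simplicial scheme have Chern classes in $\ell$--adic cohomology. These are functorial, obey the splitting principle, and agree over $\C$ with the topological classes \cite{Gr,Gi}. We need two properties of $Z_\bullet$. In both cases it suffices to check the property for each $Z_\nu$, by the spectral sequence $H^b(Z_a)\Rightarrow H^{a+b}(Z_\bullet)$.

\begin{enumerate}
\item[(a)] Let $p\neq\ell$ be a prime. Let $R\subset\C$ be a strict henselization of $\Z[q]$ at a prime above $p$, with residue field $\F$. The restriction maps from $H^*(Z_{\bullet,R};\Q_\ell)$ to $H^*(Z_{\bullet,\F};\Q_\ell)$ and to $H^*(Z_\bullet(\C);\Q_\ell)$ are isomorphisms.
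\item[(b)] As a representation of $\Gal(\overline\Q/\Q)$, each group $H^a(Z_{\bullet,\overline\Q};\Q_\ell)$ is finite dimensional, with composition factors of the form $\Q_\ell(j)$.
\end{enumerate}

For (a), note that $Z_\nu$ is the complement of a relative normal crossing divisor in $(\PP^1)^{|\nu|-1}\times\prod_P\Mb_{0,|P|}$, which is smooth and proper over $\Z$ \cite{Kn}. Its cohomology with coefficients in $\Z/\ell^n$ is therefore locally constant over $\Z[1/\ell]$ and commutes with base change \cite{SGA}. For (b), $Z_\nu$ is the complement of a hyperplane arrangement defined over $\Q$. Its cohomology is generated by the classes of the equations of the hyperplanes \cite{Br}, so its degree $b$ part is a sum of copies of $\Q_\ell(-b)$.

\subsection{The Frobenius morphism}

The next lemma uses the relation between Frobenius and Bott's cannibalistic class, for which see \cite{PR}.

\begin{lem}\label{frob}
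Let $w_1,\ldots,w_{2d}$ be the Chern roots of $\Omega$. If $\zeta$ has order $M$, then
\[\ch(\QQ_\zeta)=\prod_{j=1}^{2d}\frac{1-e^{w_j}}{1-e^{w_j/M}}\quad\text{in }H^*(Z_\bullet(\C)).\]
\end{lem}

\begin{proof}
We use induction on $M$, the case $M=1$ being clear. Let $p$ be a prime factor of $M$, so that $\zeta^p$ has order $M/p$. By (a), we can compute over the field $\F$ of characteristic $p$. Let $\Fr$ be the absolute Frobenius morphism.

Over $\F$, the map $\sum c_\bk X_\bk\mapsto\sum c_\bk^pX_\bk$ is a ring isomorphism from the algebra with parameter $\zeta$ to the algebra with parameter $\zeta^p$. It commutes with the coordinate changes \eqref{flip}. A function $\phi=\sum c_\bk x_\bk$ acts on the first algebra as $\sum c_\bk X_{M\bk}$. The image of this element is $\sum c_\bk^pX_{M\bk}$, which is how $\phi^p$ acts on the second algebra. Therefore
\[\QQ_\zeta\cong\Fr_*\QQ_{\zeta^p}\quad\text{on }Z_{\bullet,\F}.\]
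The right hand side makes sense because the structure maps of $Z_\bullet$ are open immersions on each component.

For a vector bundle $\mathcal E$, we have $\Fr^*\Fr_*\mathcal E=\mathcal O\otimes_{\mathcal O^p}\mathcal E$. In coordinates $x_j$ on the torus, $\mathcal O\otimes_{\mathcal O^p}\mathcal O$ is the algebra $\mathcal O[\eta_1,\ldots,\eta_{2d}]/(\eta_j^p)$, where $\eta_j=1\otimes x_j-x_j\otimes1$. The powers of the ideal of the diagonal thus give a canonical filtration of $\Fr^*\Fr_*\mathcal E$. Its associated graded bundle is the tensor product of $\mathcal E$ with the quotient of $\mathrm{Sym}\,\Omega$ by the $p$--th powers of the $1$--forms. By the splitting principle and the induction hypothesis,
\[\ch(\Fr^*\QQ_\zeta)=\ch(\QQ_{\zeta^p})\prod_j\frac{1-e^{pw_j}}{1-e^{w_j}}=\prod_j\frac{1-e^{pw_j}}{1-e^{pw_j/M}}.\]
On the other hand, $\Fr^*$ raises line bundles to the $p$--th power, so $\ch_k(\Fr^*\QQ_\zeta)=p^k\ch_k(\QQ_\zeta)$. Dividing the part of degree $2k$ by $p^k$ gives the formula.
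\end{proof}

Lemma~\ref{frob} gives the Chern character of $\End(V)$, which determines only half of that of $V$. The other half vanishes by a Galois argument, of the kind used by Grothendieck in \cite{Gr}.

\begin{lem}\label{even}
On $\M_{g,1}$, the component of $\rch_S$ in $H^{2k}$ is zero for odd $k$.
\end{lem}

\begin{proof}
Let $K=\Q(q)$ and $n=N^d$. Rescaling the $X_\bk$ shows that every geometric fiber of $\QQ_q$ over $K$ is a matrix algebra of size $n$, like $\B^0_\la$. So $\QQ_q$ defines a $\PGL_n$--torsor on $Z_{\bullet,K}$. Let $W$ be the vector bundle associated to the representation $V^{\otimes n}\otimes(\det V)^{-1}$ of $\PGL_n$. On $\T_\bullet$ we have $\ch(W)=(n\,\rch_S)^n$. It is thus enough to show that $\ch_k(W)$ vanishes on $\T_\bullet$ for odd $k$.

The class $\ch_k(W)$ lies in the subspace of $H^{2k}(Z_{\bullet,\overline\Q};\Q_\ell(k))$ fixed by $\Gal(\overline\Q/K)$. This subspace is a representation of the finite group $\Gal(K/\Q)$. By (b), its composition factors are of the form $\Q_\ell(j)$, and finiteness forces $j=0$. So the representation is trivial. In particular, $W$ has the same Chern character as its transform $W'$ under complex conjugation of $K$.

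Over the real points, and hence over $\T_\bullet$, the bundle $W'$ is the complex conjugate of $W$. So $\ch_k(W)=\ch_k(W')=(-1)^k\ch_k(W)$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{open}]
By Lemma~\ref{even}, $\PP V$ and its dual have the same class $\rch$, so that $\ch(\A^0(S))=N^{2d}\,\rch_S^2$. Restricting Lemma~\ref{frob} to $\T_\bullet$, where the $w_j$ become the $\pm t_j$, we get
\[N^{2d}\,\rch_S^2=\prod_{j=1}^d\frac{\sinh^2(t_j/2)}{\sinh^2(t_j/2N)}.\]
Since $\rch_S$ has constant term $1$, the first equality follows.

For the second, we may assume $g\geq2$, as $\M_{1,1}$ is rationally acyclic. In view of the expansion
\[\log\frac{\sinh(t/2)}{t/2}=\sum_{k\geq1}\frac{B_{2k}}{2k\,(2k)!}\,t^{2k},\]
we need $\sum_jt_j^{2k}=\kappa_{2k}$. Let $\pi\colon\M_{g,1}\to\M_g$ be the universal curve and $\omega_\pi$ its relative cotangent bundle, with first Chern class $\psi$. The cotangent bundle of $\M_{g,1}$ is an extension of $\omega_\pi$ by $\pi^*\pi_*\omega_\pi^2$. By Grothendieck--Riemann--Roch \cite{Mu}, in terms of Bernoulli polynomials,
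\[\ch_{2k}(\pi_*\omega_\pi^2)=\frac{B_{2k+1}(2)}{(2k+1)!}\,\kappa_{2k}=\frac{\kappa_{2k}}{(2k)!}\quad\text{on }\M_g.\]
So $\sum_jt_j^{2k}=\pi^*\kappa_{2k}+\psi^{2k}$, which is the class $\kappa_{2k}$ of $\M_{g,1}$ \cite{AC}.
\end{proof}

\section{From smooth curves to stable curves}

\subsection{Additive classes}

Fix $k\geq1$. Consider classes $\alpha_{g,s}\in H^{2k}(\Mb_{g,s})$, given for all stable $(g,s)$ with $s\geq1$ and invariant under permutations of the marked points. We call them \emph{additive} if every gluing map pulls $\alpha_{g,s}$ back to the sum of the classes of the factors. The classes $\kappa_k$ are additive \cite{AC}. The following lemma is in substance a special case of the argument of Teleman \cite{Tel}. We prove it in the form that we need.

\begin{lem}\label{unique}
If the $\alpha_{g,s}$ are additive and $\alpha_{g,1}$ vanishes on $\M_{g,1}$ for every $g$, then all the $\alpha_{g,s}$ are zero.
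\end{lem}

\begin{proof}
We use two facts. First, by Harer stability \cite{Ha1,Lo}, there is a $G$ such that, for all $g'\geq G$ and all $s'$, the ring $H^*(\M_{g',s'})$ agrees with the polynomial ring $H^*(\M_{g'})[\psi_1,\ldots,\psi_{s'}]$ in degrees at most $2k$. We call these $\psi$ classes \emph{free}. Second, let $D$ be a smooth closed suborbifold of a smooth complex orbifold $U$. By the Gysin sequence, a class vanishing on $U\smallsetminus D$ is the push-forward of some $\beta\in H^*(D)$. Its restriction to $D$ is then the product of $\beta$ with the Euler class of the normal bundle. A node contributes a factor $-(\psi'+\psi'')$ to this Euler class, where $\psi'$ and $\psi''$ belong to its two branches.

We begin by showing that $\alpha_{g,s}$ vanishes on $\M_{g,s}$, by induction on $s$. For $s\geq2$, take the divisor $D=\M_{g,s}\times\M_{G,1}$ in $U=\M_{g+G,s-1}\cup D$. By induction and additivity, $\alpha_{g,s}\otimes1$ is a multiple of $\psi'+\psi''$ on $D$. Since $\psi''$ is free and $\alpha_{g,s}\otimes1$ does not involve it, this class is zero.

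We now show that $\alpha_{g,s}=0$, by induction on $2g-2+s$. For a stable curve in $\Mb_{g+G,s}$, let $C$ be the component carrying the first marked point. Let $g'$ be the genus of its normalization and $s'$ the number of special points on that normalization. Smoothing nodes decreases neither $g'$ nor $2g'-2+s'$. So the conditions
\[g'\geq G,\qquad 2g'-2+s'\geq2G\]
define an open set $U$. Stratify $U$ by the connected components of the level sets of $3g'-3+s'$. This number increases exactly when a node on $C$ is smoothed. Each stratum is therefore smooth, and is a finite quotient of a product
\[\M_{g',s'}\times\prod_i\Mb_{g_i,s_i}.\]
Its Euler class is a product over the nodes on $C$. Up to sign, each factor is monic of degree one in a free class. Hence multiplication by the Euler class is injective into degree $2k$.

The lowest level set is $D=\M_{G,2}\times\Mb_{g,s}$. On every other stratum $2g'-2+s'>2G$, so that $2g_i-2+s_i<2g-2+s$ for all $i$. There the class $\alpha_{g+G,s}$ restricts to zero, by additivity, the first step and the induction hypothesis. Adding these strata in decreasing order of level, the Gysin sequence and injectivity show that $\alpha_{g+G,s}$ vanishes on $U\smallsetminus D$. Its restriction $1\otimes\alpha_{g,s}$ to $D$ is then a multiple of $\psi'+\psi''$ with $\psi'$ free. As before, it is zero.
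\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Proposition~\ref{weights}, the left hand side is $\rch_S$. Consider the classes
\[\log\rch_S-\sum_{k\geq1}\frac{B_{2k}}{2k\,(2k)!}\big(1-N^{-2k}\big)\kappa_{2k}\in H^*(\Mb_{g,s}).\]
Their homogeneous components are additive by Proposition~\ref{mult}, and vanish on every $\M_{g,1}$ by Proposition~\ref{open}. By Lemma~\ref{unique}, they are zero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
A flat projective bundle has $\rch=1$ by Chern--Weil theory, and pull-back to a finite cover is injective on rational cohomology. By Theorem~\ref{thmC}, the component of $\rch_S$ in $H^4$ is
\[\frac{1-N^{-2}}{24}\,\kappa_2.\]
So it suffices to see that $\kappa_2\neq0$.

Suppose that $g\geq3$. By \cite[Theorem 1.1]{BSZ}, the classes $\psi_1^{g-1},\ldots,\psi_s^{g-1}$ are linearly independent in $H^*(\M_{g,s})$, and $\kappa_2\psi_1^{g-3}$ is a combination of them with positive coefficients. Hence $\kappa_2\neq0$ on $\M_{g,s}$.

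If $3g-3+s\geq2$, some multicurve cuts $S$ into pairs of pants and either a five-holed sphere or a two-holed torus. The corresponding gluing map pulls $\kappa_2$ back to the class $\kappa_2$ of $\Mb_{0,5}$ or of $\Mb_{1,2}$. Its integral is $1$ in the first case and $1/24$ in the second. Hence $\kappa_2\neq0$ on $\Mb_{g,s}$.
\end{proof}

\end{document}
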